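\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}

\title[Resolvability of topological groups]
{Resolvability of topological groups of uncountable dispersion character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under Martin's Axiom the countably infinite Boolean group carries a non-discrete
irresolvable group topology. We investigate whether there can be essentially different
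irresolvable groups.

We show in ZFC that a topological group is resolvable whenever its non-empty open subsets
are uncountable. It follows that every non-discrete irresolvable group has a countable open
Boolean subgroup. This answers a question of Comfort and van Mill, previously settled for
Abelian groups and for countable groups. It also follows that the existence of a
non-discrete irresolvable group is independent of ZFC.

Below the first measurable cardinal we prove the same results for $\omega$-resolvability.
In particular, it is consistent that every non-discrete topological group is
$\omega$-resolvable.
\end{abstract}

\maketitle

\section{Introduction}

The study of resolvability goes back to Hewitt \cite{He}. A space is
{\em $\mu$-resolvable} if it has $\mu$ pairwise disjoint dense subsets. It is called
{\em resolvable} if this holds for $\mu=2$, and {\em irresolvable}\/ if it does not.
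The {\em dispersion character} $\Delta(X)$ is the least size of a non-empty open subset
of $X$. All topological groups in this paper are Hausdorff, and a group is {\em Boolean}
if it satisfies the identity $x^2=e$.

Using Martin's Axiom, Malykhin \cite{Ma} constructed a non-discrete irresolvable group.
His group is countable and Boolean. Comfort and van Mill \cite{CvM} proved that every
non-discrete irresolvable {\em Abelian} group has an infinite Boolean subgroup.
We consider the following two questions about arbitrary groups. The first is the question
of Comfort and van Mill recorded in \cite[Problem 13.48]{Ko}.
\begin{enumerate}[(Q1)]
\item Does every non-discrete irresolvable topological group contain an infinite Boolean
subgroup?
\item Is there, in ZFC, a non-discrete irresolvable topological group?
\end{enumerate}

Our approach resembles an idea of Soukup and Stanley \cite{SoSt}. They call $X$
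{\em monotonically $\kappa$-resolvable} if some $f:X\to\kappa$ is unbounded on every
non-empty open set. For $\kappa\le\omega_1$ they convert such an $f$ into a resolution of
$X$ by coloring its levels generically. In a group the levels can be taken from a chain of
subgroups.

\begin{definition}
Let $G$ be a topological group with $|G|=\Delta(G)=\kappa>\omega$. A {\em filtration} of
$G$ is a continuous, non-decreasing chain $\gen{G_\alpha:\alpha<\kappa}$ of subgroups of
size $<\kappa$ whose union is $G$. We put $E_\alpha=G_{\alpha+1}\setm G_\alpha$, and define
the {\em height} of $z\in G$ by
\[
\hgt(z)=\alpha \text{ for } z\in E_\alpha,\qquad \hgt(z)=-1 \text{ for } z\in G_0 .
\]
\end{definition}

The height is unbounded on every non-empty open set, so $G$ is monotonically
$\kappa$-resolvable. We will color the cosets of the groups $G_\alpha$, and the continuity
of conjugation and inversion will take the place of genericity. No forcing is needed.

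\begin{theorem}\label{tm:res}
Every topological group $G$ with $\Delta(G)>\omega$ is resolvable.
\end{theorem}

Can we get infinitely many dense sets?

\begin{theorem}\label{tm:omega}
If $G$ is a topological group, $\Delta(G)>\omega$, and there is no measurable cardinal
$\le\Delta(G)$, then $G$ is $\omega$-resolvable.
\end{theorem}

These theorems reduce (Q1) and (Q2) to countable groups, where the answers are known.

\begin{corollary}\label{cor:structure}
Let $G$ be a non-discrete topological group. Assume that either
\begin{enumerate}[(1)]
\item $G$ is irresolvable, or
\item $G$ is not $\omega$-resolvable and there is no measurable cardinal $\le\Delta(G)$.
\end{enumerate}
Then $G$ has a countably infinite open Boolean subgroup.
\end{corollary}

\begin{corollary}\label{cor:ppoint}
(1) If there is no P-point in $\omega^*$, then every non-discrete topological group is
resolvable. So the existence of a non-discrete irresolvable group is independent of ZFC.\\
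(2) It is consistent that every non-discrete topological group is $\omega$-resolvable.
\end{corollary}

The closest earlier results are due to Protasov and Zelenyuk. Protasov \cite{Pr} proved
that a non-discrete Abelian group which is not $\omega$-resolvable has a countable open
Boolean subgroup, and that the existence of such a group yields a P-point. Zelenyuk
\cite{Ze} proved that a countable non-discrete group without open Boolean subgroups is
$\omega$-resolvable. See \cite{ZeBook} for an account of this theory. For uncountable
non-Abelian groups resolvability was known under additional hypotheses, such as the
boundedness conditions of Malykhin and Protasov \cite{MaPr}. As far as we know, (Q1) and
(Q2) have remained open in general.

We use several ideas from this literature. Counting the sizes of supports, as in Lemma
\ref{lm:squares}, is the method of the Abelian case, see \cite{Pr}. Counting sign changes,
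as in Section \ref{sc:omega}, is modeled on Zelenyuk's treatment of countable groups.
Chains of subgroups and the induced ultrafilters on the index set were used in \cite{APT}
to prove that submaximal groups of non-measurable size are paracompact and
$\sigma$-discrete. Step 3 of Lemma \ref{lm:minimal} and Lemma \ref{lm:topology} follow the
same line of thought.

\section{Resolvability from a chain of subgroups}

We write $\mc N$ for the family of symmetric open neighborhoods of the identity $e$ in the
group under discussion, and $[x,y]=xyx^{-1}y^{-1}$. For $i<\omega$ let $\nu(i)$ be the
exponent of $2$ in $i+1$. Then
\begin{equation}\label{eq:nu}
\text{$\nu$ takes the value $j$ on every interval of length $2^{j+1}$.}
\end{equation}

We begin with two simple observations.

\begin{lemma}\label{lm:subgroup}
(1) If a subgroup $K$ of $G$ is $\mu$-resolvable, then so is $G$.\\
(2) If $\Delta(G)$ is infinite, then $G$ has an open subgroup $K$ with
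$|K|=\Delta(K)=\Delta(G)$.
\end{lemma}

\begin{proof}
For (1), resolve each left coset of $K$ separately and take unions. For (2), take the
subgroup generated by a neighborhood of $e$ of size $\Delta(G)$.
\end{proof}

\begin{lemma}\label{lm:transfer}
Let $c$ be a coloring of $G$ with finitely many colors, and let $n<\omega$. Assume that for
every finite $P\subs G$ and every $V\in\mc N$ there are $y_1,\dots,y_n\in V$ of pairwise
distinct colors such that
\[
c(gy_i)=c(y_i)\quad\text{for all $g\in P$ and $1\le i\le n$.}
\]
Then $G$ is $n$-resolvable.
\end{lemma}

\begin{proof}
For each color $k$ whose class is not dense, pick $g_k\in G$ and $V_k\in\mc N$ such that
$k$ does not occur in $g_kV_k$. Apply the assumption to the set of these $g_k$ and to the
intersection of these $V_k$. Then the class of each color $c(y_i)$ must be dense.
\end{proof}

Suppose that $|G|=\Delta(G)=\kappa>\omega$, and let $G=\{g_\xi:\xi<\kappa\}$. For any
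countable subgroup $H$, the groups $G_\alpha=\gen{H\cup\{g_\xi:\xi<\alpha\}}$ form a
filtration with $G_0=H$. Given a filtration, we call a set {\em bounded}\/ if it is
contained in some $G_\alpha$. We will constantly use that $\hgt(z^{-1})=\hgt(z)$ and
$G_\beta E_\beta G_\beta=E_\beta$.

\begin{lemma}\label{lm:conj}
Fix a filtration of $G$. For each $a\in G$ there is a coloring $c_a:G\to 3$ such that
\[
c_a(gy)=c_a(y)\ne c_a(aya^{-1})
\]
whenever $\hgt([a,y])>\max\{\hgt(a),\hgt(g)\}$.
\end{lemma}

\begin{proof}
For $\beta>\hgt(a)$ the map $G_\beta z\mapsto G_\beta aza^{-1}$ is a permutation of the
right cosets of $G_\beta$. It fixes $G_\beta z$ iff $[a,z]\in G_\beta$. Working on each
orbit separately, color these cosets with three colors so that every coset which is moved
differs in color from its image. If $\beta=\hgt([a,z])>\hgt(a)$, let $c_a(z)$ be the color
of $G_\beta z$. Otherwise let $c_a(z)=0$.

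Now assume that $\beta=\hgt([a,y])>\max\{\hgt(a),\hgt(g)\}$. Since
\begin{equation}\label{eq:cocycle}
[a,gy]=(aga^{-1})\,[a,y]\,g^{-1}\quad\text{and}\quad [a,aya^{-1}]=a\,[a,y]\,a^{-1},
\end{equation}
both of these commutators have height $\beta$. So the three values of $c_a$ in question are
the colors of the cosets $G_\beta gy=G_\beta y$ and $G_\beta aya^{-1}$. The coset
$G_\beta y$ is moved, because $[a,y]\notin G_\beta$, and the lemma follows.
\end{proof}

Next we deal with groups which are close to being Boolean.

\begin{lemma}\label{lm:squares}
If $\Delta(G)>\omega$ and $|\{y^2:y\in V\}|<\Delta(G)$ for some $V\in\mc N$, then $G$ is
$\omega$-resolvable.
\end{lemma}

\begin{proof}
Pick $W\in\mc N$ with $WW\subs V$, and consider the open subgroup $L=\gen W$. Let $C$ be
the set of all squares and commutators of elements of $W$. The identity
\[
[x,y]=x^2(x^{-1}y)^2(y^{-1})^2
\]
shows that $|C|<\Delta(G)$. So there is $T\subs W$ such that the group $N=\gen T$ contains
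$C$ and $|N|<\Delta(G)$. For $x\in W$ and $t\in T$ we have $xtx^{-1}=[x,t]\,t\in N$, so $N$
is normal in $L$. The quotient $L/N$ is generated by commuting elements of order at most
two, so it is Boolean. Choosing a basis $I$ of $L/N$, we obtain a homomorphism
\[
\varphi:L\to\big([I]^{<\omega},\triangle\big)
\]
with kernel $N$. As $|N|+\omega<\Delta(G)$, the image of every non-empty open subset of $L$
is uncountable.

The sets
\[
D_j=\{z\in L: 2^i\le|\varphi(z)|<2^{i+1}\text{ for some $i$ with }\nu(i)=j\}
\]
are pairwise disjoint. By Lemma \ref{lm:subgroup} it suffices to show that they are dense
in $L$.

Fix $j<\omega$, $g\in L$ and $U\in\mc N$ with $U\subs L$. Let $d=|\varphi(g)|$ and
$n=2^{2^{j+1}}(d+1)$. Choose $U'\in\mc N$ with $(U')^{2n}\subs U$. By the $\Delta$-system
lemma there are $y_1,\dots,y_{2n}\in U'$ with $\varphi(y_l)=r\cup s_l$, where the sets
$s_l$ have the same size $k\ge1$, and are disjoint from each other and from
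$r\cup\varphi(g)$. For $m\le n$ let $z_m=gy_1\cdots y_{2m}$. Then
\[
z_m\in gU\quad\text{and}\quad|\varphi(z_m)|=d+2km .
\]
Let $i_0$ be least with $2^{i_0}\ge 2k(d+1)$. By \eqref{eq:nu} there is $i$ with
$i_0\le i<i_0+2^{j+1}$ and $\nu(i)=j$. Since $2^{i_0}<4k(d+1)$, we have $d<2^i<2kn$. So
there is a least $m\le n$ with $d+2km\ge2^i$, and for this $m$ we have
$d+2km<2^i+2k\le2^{i+1}$. Thus $z_m\in gU\cap D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:res}]
By Lemma \ref{lm:subgroup} we can assume that $|G|=\Delta(G)=\kappa$. Fix a filtration of
$G$. By Lemma \ref{lm:squares} we can also assume that
\begin{equation}\label{eq:squares}
\{y^2:y\in V\}\text{ is unbounded for each }V\in\mc N.
\end{equation}
We will apply Lemma \ref{lm:transfer} with $n=2$.

\medskip
\noindent{\bf Case 1.} There is $a\in G$ such that $\{[a,y]:y\in V\}$ is unbounded for each
$V\in\mc N$.

We use the coloring $c_a$ of Lemma \ref{lm:conj}. Given $P$ and $V$, pick
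$y\in V\cap a^{-1}Va$ such that $[a,y]$ is higher than every element of $P\cup\{a\}$. By
\eqref{eq:cocycle}, the commutator $[a,aya^{-1}]$ has the same height as $[a,y]$. So
$y_1=y$ and $y_2=aya^{-1}$ are as required.

\medskip
\noindent{\bf Case 2.} For each $a\in G$ there is $V_a\in\mc N$ such that
$\{[a,y]:y\in V_a\}$ is bounded.

Then $\{ya^{\pm1}y^{-1}:y\in V_a\}$ is bounded as well. For each $\beta<\kappa$ fix a
linear order $\prec_\beta$ on the right cosets of $G_\beta$. If $\beta=\hgt(z^2)\ge0$, then
$G_\beta z\ne G_\beta z^{-1}$, and we let
\[
c(z)=\begin{cases}
0&\text{if }G_\beta z\prec_\beta G_\beta z^{-1},\\
1&\text{if }G_\beta z^{-1}\prec_\beta G_\beta z .
\end{cases}
\]
If $z^2\in G_0$, let $c(z)=0$.

Given $P$ and $V$, let $V'=V\cap\bigcap_{g\in P}V_g$. Choose $\delta<\kappa$ such that
$yg^{\pm1}y^{-1}\in G_\delta$ for all $g\in P$ and $y\in V'$. In particular,
$P\subs G_\delta$. By \eqref{eq:squares} there is $y\in V'$ with
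$\beta=\hgt(y^2)\ge\delta$. Clearly $c(y)\ne c(y^{-1})$. For $g\in P$ we have
\[
(gy)^2=g\,(ygy^{-1})\,y^2\quad\text{and}\quad (gy)^{-1}=(y^{-1}g^{-1}y)\,y^{-1}.
\]
Hence $\hgt((gy)^2)=\beta$, $G_\beta gy=G_\beta y$ and $G_\beta(gy)^{-1}=G_\beta y^{-1}$.
So $c(gy)=c(y)$. Since $V'$ is symmetric, the same argument gives $c(gy^{-1})=c(y^{-1})$.
Thus $y_1=y$ and $y_2=y^{-1}$ are as required.
\end{proof}

\section{Groups which are not $\omega$-resolvable}

To prepare the proof of Theorem \ref{tm:omega} we describe a minimal counterexample. We
need the theorem of Illanes \cite{Il} that a space which is $n$-resolvable for all
$n<\omega$ is $\omega$-resolvable.

\begin{lemma}\label{lm:minimal}
If Theorem \ref{tm:omega} fails, then it has a counterexample $G$ with
$|G|=\Delta(G)=\kappa$ for which there are a countable subgroup $H$, a filtration with
$G_0=H$, a function $n:\kappa\to\omega$, and a decreasing sequence $\gen{U_k:k<\omega}$ in
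$\mc N$ such that
\begin{enumerate}[(A)]
\item for each $S\in[G]^{<\kappa}$ there is $V\in\mc N$ with $V\cap S\subs H$;
\item for each $x\in G$ there is $V\in\mc N$ with $[x,y]\in H$ for all $y\in V$;
\item $U_k^4\cap E_\alpha=\empt$ whenever $n(\alpha)\le k$.
\end{enumerate}
\end{lemma}

Observe that (A) implies that every subgroup $K\supset H$ of size $<\kappa$ is closed.
Indeed, if $x\in\overline K$, then $e\in\overline{x^{-1}K}$. So $x^{-1}K$ meets $H$, and
$x\in K$.

\begin{proof}
Take a counterexample $G$ for which $\kappa=\Delta(G)$ is minimal. By Lemma
\ref{lm:subgroup} no subgroup of $G$ is $\omega$-resolvable, and we can assume that
$|G|=\kappa$. By minimality, every subgroup of size $<\kappa$ has a countable open
subgroup.

\medskip
\noindent{\bf Step 1.} {\em There is a countable subgroup $H$ satisfying (A).}

It suffices to find a countable $H$ which is open in every subgroup $K\supset H$ of size
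$<\kappa$. Suppose that a countable subgroup $H$ is not open in some such $K$. Let $H'$ be
generated by $H$ and a countable open subgroup of $K$. Then $H'$ is countable and open in
$K$, so $H$ is not open in $H'$. Consequently $H'\setm H$ is dense in $H'$.

So if no $H$ works, we get a chain $H_0\subs H_1\subs\cdots$ of countable subgroups with
$H_{i+1}\setm H_i$ dense in $H_{i+1}$. Then the sets
$\bigcup\{H_{i+1}\setm H_i:\nu(i)=j\}$, for $j<\omega$, are disjoint and dense in the
subgroup $\bigcup_iH_i$, which is a contradiction.

\medskip
\noindent{\bf Step 2.} {\em We can arrange (B).}

Let
\[
K=\{a\in G:|\{yay^{-1}:y\in V\}|<\kappa\text{ for some }V\in\mc N\}.
\]
This is a subgroup, and $a\in K$ iff $|\{[a,y]:y\in V\}|<\kappa$ for some $V\in\mc N$. For
$b\notin K$ the closed set
\[
C_b=\{y\in G:[b,y]\in H\}
\]
is nowhere dense. Indeed, if $gV\subs C_b$ for some $g\in G$ and $V\in\mc N$, then
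$\{[b,y]:y\in V\}$ is countable by \eqref{eq:cocycle}.

We show that if $a_1,\dots,a_m$ lie in distinct right cosets of $K$, then $G$ is
$m$-resolvable. The set $B=\{a_ja_i^{-1}:i\ne j\}$ is disjoint from $K$. Fix a filtration
with $G_0=H$, and let
\[
c(z)=\gen{c_b(z):b\in B},
\]
where the colorings $c_b$ come from Lemma \ref{lm:conj}. Let $P\subs G$ be finite and let
$V\in\mc N$. Choose $\delta$ with $P\cup B\subs G_\delta$, and $V'\in\mc N$ with
$V'\cap G_\delta\subs H$. Write $y_i=a_iya_i^{-1}$. If $y$ is close enough to $e$, then
$y_i\in V$ and $[b,y_i]\in V'$ for all $i$ and all $b\in B$. Pick such a $y$ outside the
finitely many nowhere dense sets $a_i^{-1}C_ba_i$. Then $\hgt([b,y_i])\ge\delta$ for all
$i$ and $b$. By Lemma \ref{lm:conj} we have $c(gy_i)=c(y_i)$ for $g\in P$. Moreover, if
$i\ne j$ and $b=a_ja_i^{-1}$, then $y_j=by_ib^{-1}$, so $c_b(y_j)\ne c_b(y_i)$. Thus Lemma
\ref{lm:transfer} applies.

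By the theorem of Illanes it follows that $K$ has finite index. So each $W\in\mc N$ meets
some left coset of $K$ in $\kappa$ points, and therefore $|WW\cap K|=\kappa$. Hence
$\Delta(K)=\kappa$, and $K$ is again a counterexample. For $x\in K$, property (A) and the
continuity of $y\mapsto[x,y]$ give $[x,y]\in H$ for all $y$ close to $e$. So (A) and (B)
hold after we replace $G$ by $K$ and $H$ by $H\cap K$.

\medskip
\noindent{\bf Step 3.} {\em We can arrange (C).}

Fix a filtration of the new group $G$ with $G_0=H$, and let
\[
\mc I=\Big\{A\subs\kappa: e\notin\overline{\textstyle\bigcup_{\alpha\in A}E_\alpha}\Big\}.
\]
This is a proper ideal, and by (A) it contains the bounded subsets of $\kappa$. If
$A\notin\mc I$, then $\bigcup_{\alpha\in A}E_\alpha$ is dense in $G$. Indeed, given $g\in G$
and $V\in\mc N$, there is $y\in V$ with $\hgt(g)<\hgt(y)\in A$, and then
$\hgt(gy)=\hgt(y)$.

So there is no infinite disjoint family of sets outside $\mc I$. Thus
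$\mc P(\kappa)/\mc I$ is finite, and $\mc I$ is the intersection of finitely many
non-principal maximal ideals $\mc I_l$. None of these is $\sigma$-complete, because there
is no measurable cardinal $\le\kappa$. For each $l$ take an increasing sequence
$\gen{A^l_k:k<\omega}$ in $\mc I_l$ with union $\kappa$. The sets $A_k=\bigcap_lA^l_k$ are
increasing, belong to $\mc I$, and cover $\kappa$. Let $n(\alpha)$ be the least $k$ with
$\alpha\in A_k$. Since $A_k\in\mc I$, we can choose the sets $U_k$ as required in (C).
\end{proof}

For the rest of this section and in the next one we fix the objects given by Lemma
\ref{lm:minimal}. Let $X_\beta$ be the space of right cosets of $G_\beta$, with the
quotient topology. As $G_\beta$ is closed, $X_\beta$ is a regular $T_1$ space. The
projection $\pi_\beta:G\to X_\beta$ is continuous and open.

\begin{lemma}\label{lm:topology}
(1) For each $k<\omega$ the family $\{E_\alpha U_k:n(\alpha)=k\}$ is discrete in $G$.\\
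(2) Each $X_\beta$ is zero-dimensional, and it has a strict linear order $\prec_\beta$
which is open as a subset of $X_\beta\times X_\beta$.\\
(3) For each $\alpha<\kappa$ there is an open set $W_\alpha\ni e$ such that whenever
$A=AH\subs G_{\alpha+1}$, the set $AW_\alpha$ is clopen,
\[
AW_\alpha\cap G_{\alpha+1}=A,\quad\text{and}\quad AW_\alpha\subs AU_{n(\alpha)}.
\]
\end{lemma}

\begin{proof}
(1) Suppose that $zU_k$ meets both $xU_k$ and $x'U_k$, where $x\in E_\alpha$,
$x'\in E_{\alpha'}$, $\alpha<\alpha'$ and $n(\alpha')=k$. Then
$x^{-1}x'\in U_k^4\cap E_{\alpha'}$, which contradicts (C).

\smallskip
For the remaining parts use (A) to choose $N_\alpha\in\mc N$ with
$N_\alpha\subs U_{n(\alpha)}$ and $N_\alpha^4\cap G_{\alpha+1}\subs H$. The computation in
(1) shows that for $z\in G$ and $x,x'\in G_{\alpha+1}$,
\begin{equation}\label{eq:tubes}
\text{if $zN_\alpha$ meets both $xN_\alpha$ and $x'N_\alpha$, then $xH=x'H$.}
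\end{equation}

\smallskip
(2) Call $D\subs X_\beta$ {\em separated} if there is a discrete family $\{Q_d:d\in D\}$ of
open sets with $d\in Q_d$. Separated sets are closed and discrete. We first show that
$X_\beta$ is the union of a countable family $\mc D$ of separated sets.

Apart from the point $\pi_\beta(e)$, the space $X_\beta$ is covered by the sets
$\pi_\beta[E_\alpha]$ with $\alpha\ge\beta$. Each such $E_\alpha$ is partitioned into double
cosets $C=G_\beta xH$, and each $\pi_\beta[C]$ is countable. Fix $k$. By (1) and
\eqref{eq:tubes}, the open sets $CN_\alpha$, where $\alpha\ge\beta$, $n(\alpha)=k$ and
$C\subs E_\alpha$ is such a double coset, form a discrete family in $G$. These sets are
unions of right cosets of $G_\beta$, and $\pi_\beta$ is open. So their images form a
discrete family of open sets in $X_\beta$. Thus any choice of one point from each of these
sets $\pi_\beta[C]$ gives a separated set. Countably many such choices for each $k$,
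together with $\{\pi_\beta(e)\}$, yield $\mc D$.

It follows that every open cover of $X_\beta$ has a $\sigma$-discrete open refinement. So
the regular space $X_\beta$ is paracompact by \cite[Theorem 5.1.11]{En}, and hence normal.
By the countable sum theorem \cite[Theorem 7.2.1]{En}, a normal space which is a countable
union of closed discrete subspaces has covering dimension zero. In particular, $X_\beta$
has a base of clopen sets.

For each pair $D,D'\in\mc D$ choose a discrete family $\{Q_d:d\in D\}$ of clopen sets with
$d\in Q_d$ and $Q_d\cap D'\subs\{d\}$. Define $\psi_{D,D'}$ on $X_\beta$ to be $d$ on
$Q_d$, and to take one new value elsewhere. These countably many functions are locally
constant. They separate points, since $\psi_{D,D'}(u)=u\ne\psi_{D,D'}(v)$ for distinct
$u\in D$ and $v\in D'$. Enumerate them in a sequence, order their ranges linearly, and let
$\prec_\beta$ be the induced lexicographic order. The relation $u\prec_\beta v$ is decided
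by finitely many of the functions, so it is open.

\smallskip
(3) By (2) there is a clopen neighborhood of $\pi_0(e)$ inside $\pi_0[N_\alpha]$. Its
preimage $W_\alpha$ is clopen, and
\[
H\subs W_\alpha=HW_\alpha\subs HN_\alpha .
\]
The set $xW_\alpha$ depends only on $xH$. By \eqref{eq:tubes}, these clopen sets form a
discrete family as $xH$ ranges over the left cosets of $H$ in $G_{\alpha+1}$. So
$AW_\alpha$ is clopen. The other two assertions follow from
$A\subs AW_\alpha\subs AN_\alpha$ and the choice of $N_\alpha$.
\end{proof}

\section{$\omega$-resolvability below the first measurable cardinal}\label{sc:omega}

In Case 2 of the proof of Theorem \ref{tm:res} we compared $z$ with $z^{-1}$ at a single
level. Now we compare them at finitely many levels and count how often the outcome changes.

\begin{proof}[Proof of Theorem \ref{tm:omega}]
Assume on the contrary that the theorem fails, and use the notation of Lemmas
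\ref{lm:minimal} and \ref{lm:topology}. Since $G$ is not $\omega$-resolvable,
\eqref{eq:squares} holds by Lemma \ref{lm:squares}.

Let $O_\alpha=E_\alpha W_\alpha$. These sets are clopen, and
$O_\alpha\subs E_\alpha U_{n(\alpha)}$. So by Lemma \ref{lm:topology}(1),
\begin{equation}\label{eq:lf}
\{O_\alpha:n(\alpha)\le k\}\text{ is locally finite for each }k<\omega .
\end{equation}
For $\beta<\alpha<\kappa$ let
\[
R_{\alpha,\beta}=\{z\in O_\alpha:z^2\in G_\beta W_\alpha\},
\]
and put
\[
P_\beta=\{z\in G:z^2\in O_\beta\}\setm
\bigcup\{R_{\alpha,\beta}:\alpha>\beta,\ n(\alpha)<n(\beta)\}.
\]

\medskip
\noindent{\bf Claim 1.} {\em
\begin{enumerate}[(i)]
\item Each $P_\beta$ is clopen.
\item If $\hgt(z^2)=\beta$, then $z\in P_\beta$. If $\hgt(z^2)<\beta$, then
$z\notin P_\beta$.
\item Whether $z\in P_\beta$ depends only on the cosets $G_\beta z$ and $G_\beta z^2$.
\item Each $x\in G$ has a neighborhood which meets $P_\beta$ for only finitely many
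$\beta\le\hgt(x)$.
\end{enumerate}}

\begin{proof}[Proof of Claim 1]
The sets $R_{\alpha,\beta}\subs O_\alpha$ are clopen, so (i) follows from \eqref{eq:lf}.
Part (ii) holds because $O_\beta\cap G_{\beta+1}=E_\beta$, and
$G_\beta W_\alpha\cap G_{\alpha+1}=G_\beta$ for $\alpha>\beta$. Part (iii) holds because
$O_\beta$, as well as $O_\alpha$ and $G_\beta W_\alpha$ for $\alpha>\beta$, are unions of
right cosets of $G_\beta$.

For (iv) we can assume that $\alpha=\hgt(x)\ge0$. Let $\gamma=\hgt(x^2)\le\alpha$. Choose
$k\ge n(\alpha)$ such that also $k\ge n(\gamma)$ if $\gamma\ge0$. By \eqref{eq:lf} and the
continuity of squaring, the sets $P_\beta$ with $n(\beta)\le k$ form a locally finite
family. So it is enough to check that the neighborhood
\[
M=\{z\in O_\alpha:z^2\in x^2U_k\cap x^2W_\alpha\}
\]
of $x$ misses $P_\beta$ whenever $\beta\le\alpha$ and $n(\beta)>k$. Note that such a
$\beta$ differs from $\alpha$ and from $\gamma$.

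Suppose that $\beta<\gamma$ and $z\in M\cap P_\beta$. Then $z^2\in x^2U_k\cap uU_k$ for
some $u\in E_\beta$. So $u^{-1}x^2\in U_k^2\cap E_\gamma$, which contradicts (C).

Suppose that $\gamma<\beta<\alpha$. Then $x^2\in G_\beta$, so $M\subs R_{\alpha,\beta}$.
As $n(\alpha)<n(\beta)$, the set $R_{\alpha,\beta}$ is disjoint from $P_\beta$.
\end{proof}

If $z\in P_\beta$, then $z^2\notin G_\beta$, and so $G_\beta z\ne G_\beta z^{-1}$. Using
the orders of Lemma \ref{lm:topology}(2), define
\[
s_\beta(z)=\begin{cases}
+1&\text{if $z,z^{-1}\in P_\beta$ and }G_\beta z\prec_\beta G_\beta z^{-1},\\
-1&\text{if $z,z^{-1}\in P_\beta$ and }G_\beta z^{-1}\prec_\beta G_\beta z,\\
0&\text{otherwise.}
\end{cases}
\]
Since $P_\beta$ is clopen and $\prec_\beta$ is open, each $s_\beta$ is locally constant.
Clearly $s_\beta(z^{-1})=-s_\beta(z)$. By (ii), we have $s_\beta(z)\ne0$ for
$\beta=\hgt(z^2)\ge0$, and $s_\beta(z)=0$ for $\beta>\hgt(z^2)$. Together with (iv), this
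shows that $s_\beta(z)\ne0$ for only finitely many $\beta$.

\medskip
\noindent{\bf Claim 2.} {\em For each $x\in G$ there is $V\in\mc N$ such that for all
$y\in V$ and $\beta<\kappa$,}
\begin{equation}\label{eq:concat}
s_\beta(xy)=\begin{cases}
s_\beta(x)&\text{if }\beta\le\hgt(x),\\
s_\beta(y)&\text{if }\beta>\hgt(x).
\end{cases}
\end{equation}

\begin{proof}[Proof of Claim 2]
By (iv), all but finitely many of the functions $s_\beta$ with $\beta\le\hgt(x)$ vanish on
a fixed neighborhood of $x$. The others are locally constant. So the first line of
\eqref{eq:concat} holds for all $y$ close to $e$.

Let $K=G_{\hgt(x)+1}$. Then $K$ contains $x$ and $H$. By (B), for all $y$ close to $e$ we
have $y^jx^{\pm1}y^{-j}\in K$ for $|j|\le2$. Now
\begin{gather*}
(xy)^2=x\,(yxy^{-1})\,y^2,\qquad (xy)^{-1}=(y^{-1}x^{-1}y)\,y^{-1},\\
(xy)^{-2}=(y^{-1}x^{-1}y)(y^{-2}x^{-1}y^2)\,y^{-2}.
\end{gather*}
So $G_\beta(xy)^j=G_\beta y^j$ for $|j|\le2$ and all $\beta>\hgt(x)$. By (iii), the value
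$s_\beta(z)$ depends only on the cosets $G_\beta z^j$ with $|j|\le2$. This gives the second
line of \eqref{eq:concat}.
\end{proof}

Let $\sigma(z)$ be the finite sequence of the non-zero values $s_\beta(z)$, listed in
increasing order of $\beta$. Let $F(z)$ be the number of pairs of consecutive terms of
$\sigma(z)$ with opposite signs.

\medskip
\noindent{\bf Claim 3.} {\em For each non-empty open $Q\subs G$ and each $m<\omega$ there
are $x_0,\dots,x_m\in Q$ of the same height such that $\sigma(x_i)$ is non-empty and
$F(x_i)=F(x_0)+i$ for all $i\le m$.}

\begin{proof}[Proof of Claim 3]
We use induction on $m$. Take any $g\in Q$. By \eqref{eq:squares} there are elements $y$
arbitrarily close to $e$ with $\beta=\hgt(y^2)>\hgt(g)$. If $y$ is close enough, then
$gy\in Q$ and $s_\beta(gy)=s_\beta(y)\ne0$. So $x_0=gy$ works for $m=0$.

Assume that $x_0,\dots,x_m$ are given, with common height $\alpha$. Choose $V\in\mc N$ such
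that $x_iV\subs Q$ and Claim 2 holds for $x_i$ and $V$, for every $i\le m$. By
\eqref{eq:squares} pick $y\in V$ with $\hgt(y^2)>\alpha$. Then all the elements
$x_iy^{\pm1}$ lie in $Q$ and have height $\hgt(y)$.

Let $t$ be the sequence of the non-zero values $s_\beta(y)$ with $\beta>\alpha$. It is
non-empty. Let $k$ be the number of its sign changes. By \eqref{eq:concat},
\[
\sigma(x_iy)=\sigma(x_i)^\frown t\quad\text{and}\quad
\sigma(x_iy^{-1})=\sigma(x_i)^\frown(-t).
\]
Exactly one of these two sequences changes sign where its two parts meet. Hence
\[
\{F(x_iy),F(x_iy^{-1})\}=\{F(x_0)+k+i,\ F(x_0)+k+i+1\}.
\]
So $F$ takes $m+2$ consecutive values on the elements $x_iy^{\pm1}$, which completes the
induction.
\end{proof}

By Claim 3 and \eqref{eq:nu}, the function $\nu\circ F$ maps every non-empty open set onto
$\omega$. Thus $G$ is $\omega$-resolvable, which is a contradiction.
\end{proof}

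The assumption about measurable cardinals was used only in Step 3 of Lemma
\ref{lm:minimal}. We do not know whether it can be omitted.

\begin{problem}
Is it provable in ZFC that every topological group of uncountable dispersion character is
$\omega$-resolvable?
\end{problem}

\section{Irresolvable groups and P-points}

We use the following two known results.
\begin{enumerate}[(a)]
\item (Zelenyuk \cite{Ze}) Every countable non-discrete topological group which is not
$\omega$-resolvable has an open Boolean subgroup.
\item (Protasov \cite{Pr}, see also \cite{ZeBook}) If some non-discrete Abelian topological
group is not $\omega$-resolvable, then there is a P-point in $\omega^*$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:structure}]
Since $G$ is Hausdorff and non-discrete, $\Delta(G)$ is infinite. By Theorem \ref{tm:res}
in case (1), and by Theorem \ref{tm:omega} in case (2), we have $\Delta(G)=\omega$. By
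Lemma \ref{lm:subgroup}, $G$ has a countable open subgroup which is not
$\omega$-resolvable. By (a), this subgroup has an open Boolean subgroup. The latter is open
in $G$, and so it is infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ppoint}]
(1) Let $G$ be a non-discrete irresolvable group. The open Boolean subgroup given by
Corollary \ref{cor:structure} is Abelian, non-discrete and irresolvable. So there is a
P-point by (b). Shelah proved that it is consistent that there are no P-points, see
\cite{Wi}. On the other hand, Malykhin's group \cite{Ma} exists under Martin's Axiom.

\smallskip
\noindent(2) Take a model without P-points. Cutting it off at the first inaccessible
cardinal, if there is one, we can assume that it has no measurable cardinals. In this model
Corollary \ref{cor:structure}(2) and (b) show, as in (1), that every non-discrete group is
$\omega$-resolvable.
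\end{proof}

Finally, recall that a space is {\em submaximal}\/ if all of its dense subsets are open.
Such spaces are irresolvable. By Corollary \ref{cor:structure}, every irresolvable group is
a topological sum of countable regular spaces. So we obtain the following result, which was
proved in \cite{APT} for submaximal groups of non-measurable cardinality.

\begin{corollary}
Every irresolvable topological group, and in particular every submaximal one, is
hereditarily paracompact and zero-dimensional, and it is a countable union of closed
discrete subsets.
\end{corollary}

\end{document}
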